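\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Scale-invariant maximal inequalities]{Scale-invariant maximal inequalities for the critical quasi-geostrophic equation with application to L\'evy-type noise of critical regularity}
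\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for the critically dissipative quasi-geostrophic equation in the plane, the scale-invariant seminorm of $\dot W^{2/q,q}$ is a Lyapunov functional on a ball of radius proportional to $q$. This yields maximal inequalities for the nonlinear stochastic equation which need no bound on the supremum of the solution. As an application we obtain global regularity, and path-by-path uniqueness among all Leray solutions, for arbitrarily large L\'evy-type noise in $H^1$ or in $L^2\cap B^{2/p}_{p,2}$, and for arbitrarily large noise of finite variation in $L^2\cap\VMO$. These classes are critical for the scaling and contain unbounded functions. By an example of Mengual and Solera, the smoothness index cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Pathwise estimates for stochastic partial differential equations usually begin with a maximal inequality. Zhu, Brze\'zniak and Liu \cite{ZBL} proved such inequalities for L\'evy-type noise and contraction semigroups on smooth Banach spaces. They used them to solve the two-dimensional quasi-geostrophic equation with the full Laplacian and jump noise in $W^{-s,4}$, $s<\frac12$, and they left fractional dissipation for later work. The case of most interest is dissipation of order one. There the nonlinearity is as strong as the dissipation at every scale, and an inequality for the linear stochastic convolution is no longer enough.

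The aim of this paper is to prove maximal inequalities for the nonlinear critical equation itself, and to find how rough the noise may be. The answer is the one predicted by scaling, with no loss of regularity and no smallness assumption.

To be precise, put $\Lambda=(-\Delta)^{1/2}$ and $\cR=\nabla^\perp\Lambda^{-1}$, and consider on $\R^2$ the equation
\begin{equation}\label{sqg}
\dd\theta+[\cR\theta\cdot\nabla\theta+\Lambda\theta]\,\dd t=\dd L,\qquad\theta(0)=\theta_0,
\end{equation}
driven by a L\'evy-type process
\begin{equation}\label{noise}
L_t=\int_{(0,t]}f_s\,\mu(\dd s)+\int_0^tg_s\,\dd W_s+\int_0^t\!\int_Z\xi(s,z)\,\tilde N(\dd s,\dd z).
\end{equation}
Here $\mu$ is a random measure, $W$ a cylindrical Wiener process and $\tilde N$ a compensated Poisson random measure. The equation is invariant under the scaling $(t,x)\mapsto(\lambda t,\lambda x)$. So are the seminorms of $\dot H^1$, $\dot B^{2/p}_{p,2}$ and $\BMO$, and so are
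\[
[\phi]_q=\Big(\iint\frac{|\phi(x)-\phi(y)|^q}{|x-y|^4}\,\dd x\,\dd y\Big)^{1/q},\qquad q\ge4 .
\]
A \emph{Leray solution} is a distributional solution in $L^\infty_tL^2\cap L^2_tH^{1/2}$. We prove the following, with absolute constants $c_0$ and $C$.
\begin{enumerate}
\item[(i)] If $L_t=\int_0^tf\,\dd s$ and $\theta$ is smooth, then
\begin{equation}\label{i1}
[\theta(t)]_q\le[\theta_0]_q+\int_0^t[f_s]_q\,\dd s
\end{equation}
as long as the right-hand side is less than $c_0q/2$ (Theorem \ref{mono}).
\item[(ii)] Let $2\le p<\infty$, and let $\theta_0$ and $L$ take values in $E=L^2\cap B^{2/p}_{p,2}$, with the integrability \eqref{int}. Then almost surely \eqref{sqg} has exactly one Leray solution on every time interval. It is adapted and c\`adl\`ag in $B^{2/p}_{p,2}$ (Theorem \ref{main1}). For $p=2$ this covers every $H^1$-valued L\'evy process.
\item[(iii)] If in (ii) the data are square integrable, then for $q\ge\max(p,4)$,
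\begin{equation}\label{i2}
\PP\Big(\sup_{t\le T}\|\theta(t)\|_{\BMO}>c_0q\Big)\le\frac Cq\,\cN([\cdot]_q).
\end{equation}
Here $\cN([\cdot]_q)$, defined in \eqref{N}, is the mean square size of the data in the seminorm $[\cdot]_q$. The right-hand side tends to $0$ as $q\to\infty$.
\item[(iv)] If $g=\xi=0$, no smoothness is needed. For $\theta_0$ in $L^2\cap\VMO$ and $f$ integrable with values in $L^2\cap\VMO$, there is exactly one Leray solution, and it is c\`adl\`ag in $\VMO$ (Theorem \ref{main2}).
\end{enumerate}
Mengual and Solera \cite{MS} found two Leray solutions for a force that lies in $L^1_tW^{\sigma,p}$ for all $2\le p<\infty$ and $0\le\sigma<2/p$. Thus (ii) and (iv) are sharp; see Remark \ref{sharp}.

There are four main approaches to global regularity for the deterministic critical equation. They are De Giorgi's method \cite{CaV}, moduli of continuity \cite{KNV}, duality \cite{KN}, and nonlinear maximum principles \cite{CoV,CTV}. Each of them starts from a bound on $\|\theta\|_\infty$. Forces have accordingly been taken in classes which provide this bound, for instance time-independent forces in $L^\infty\cap H^1$ \cite{CTV} or in $L^p$ with $p>2$ \cite{CD}. Unbounded data in $H^1$ were treated by Dong and Du \cite{DD}, using the fact that the solution becomes smooth at once. Neither route is open here, since the noise may add an unbounded function at a dense set of times. As far as we know, (ii) and (iv) are new even for deterministic forces in $L^1_tH^1$. For the stochastic equation, R\"ockner, Zhu and Zhu \cite{RZZ} obtained martingale solutions for every order of dissipation, and uniqueness for orders greater than one. See also \cite{BM}.

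The maximal inequalities of \cite{ZBL} and \cite{NV} rest on a smooth norm which the evolution does not increase. Without such a hypothesis even linear stochastic convolutions can be discontinuous \cite{VW}. Our main point is that the seminorms $[\cdot]_q$ supply this structure for the nonlinear equation. Inequality \eqref{i1} looks like a statement about small data, but its threshold grows like $q$, while $[\phi]_q=o(\sqrt q)$ for each $\phi\in E$. It\^o's formula in $L^q$ costs a further factor $\sqrt q$. The product is $o(q)$, so all data are small once $q$ is large.

The proof of \eqref{i1} builds on the finite difference method of Constantin, Tarfulea and Vicol \cite{CTV}. We show that their pointwise estimates survive when $L^\infty$ is replaced by $\BMO$, and we integrate them against scale-invariant weights. For (iv) we localize with a solution of the dual equation, an idea of Kiselev and Nazarov \cite{KN}. The uniqueness argument is due to Marchand \cite{Mar}.

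Section \ref{s2} contains the monotonicity estimate and Section \ref{s3} the maximal inequalities. Existence, uniqueness and regularity are deduced in Section \ref{s4}. Appendix \ref{aA} treats mean oscillation and the dual equation, and Appendix \ref{aB} gives the consequence of It\^o's formula that we need.

\section{Monotonicity of scale-invariant seminorms}\label{s2}

The letters $C,c$ denote positive absolute constants, and subscripts show any dependence on parameters. In particular $C$ never depends on $q$, $n$ or $T$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$ and $H^\infty=\bigcap_mH^m$.

Fix a smooth radial function $0\le\chi\le1$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Put $\varphi_r=r^{-2}\chi(\cdot/r)/\int\chi$. Let $S_n$ be the Fourier multiplier with symbol $\chi(2^{-n}\cdot)$, and let $\Delta_0=S_0$, $\Delta_j=S_j-S_{j-1}$. For $2\le p<\infty$ the norm of $B^{2/p}_{p,2}$ is
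\[
\|\phi\|_B^2=\sum_{j\ge0}2^{4j/p}\|\Delta_j\phi\|_p^2 .
\]
We put $\cR^n=S_n\cR$ and $\cR^\infty=\cR$. The kernels $k$ of these operators are odd and satisfy, uniformly in $n$,
\begin{equation}\label{ker}
|k(y)|+|y||\nabla k(y)|\le C|y|^{-2}.
\end{equation}
Let $\phi_Q$ be the mean of $\phi$ over a ball $Q$. Let $\osc(\phi,r)$ be the supremum of $|\phi-\phi_Q|_Q$ over balls of radius at most $r$, so that $\|\phi\|_{\BMO}=\osc(\phi,\infty)$. Finally, $\delta_h\phi=\phi(\cdot+h)-\phi$ and
\begin{equation}\label{Lam}
\Lambda v(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{v(x)-v(y)}{|x-y|^3}\,\dd y,\qquad
D[v](x)=\int\frac{|v(x)-v(y)|^2}{|x-y|^3}\,\dd y .
\end{equation}

A positive function $w\in C^1(\R^2\setminus\{0\})$ is an \emph{admissible weight} if $|h|^4w(h)$ is bounded and $|h||\nabla w(h)|\le5w(h)$. For $q\ge4$ we set
\[
[\phi]_{q,w}^q=\iint|\delta_h\phi(x)|^q\,w(h)\,\dd x\,\dd h .
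\]
We shall use the admissible weights $|h|^{-4}$, which gives $[\cdot]_q$, and
\[
w^\sharp_r(h)=\frac{r}{|h|^4(r+|h|)},\qquad w_r(h)=\frac{r^2}{(r^2+|h|^2)^2}.
\]
Since $|\phi-\phi_Q|_Q^q\le|Q|^{-2}\iint_{Q\times Q}|\phi(x)-\phi(y)|^q$, we have
\begin{equation}\label{bmo}
\|\phi\|_{\BMO}\le2[\phi]_q,\qquad\osc(\phi,r)\le2[\phi]_{q,w_r^\sharp}.
\end{equation}

The first lemma bounds the rate at which the flow separates two points by the dissipation.

\begin{lem}\label{point}
Let $\phi\in H^\infty$, $h\ne0$, $v=\delta_h\phi$ and $n\in\mathbb N\cup\{\infty\}$. Then for all $x$,
\[
v(x)^2\,|\cR^nv(x)|\le C|h|\,\|\phi\|_{\BMO}\,D[v](x).
\]
\end{lem}

\begin{proof}
We use only that $k$ is odd and satisfies \eqref{ker}, and dilations preserve both properties. We may therefore assume $x=0$, $|h|=1$ and $\|\phi\|_{\BMO}=1$. Put $a=|v(0)|$ and $D=D[v](0)$, and assume $a>0$.

\textbf{Step 1.} We show that $D\ge c(a^3+a^4)$. By the Cauchy--Schwarz inequality,
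\[
|v(0)-\varphi_r*v(0)|\le C(rD)^{1/2},\qquad r>0 .
\]
By \eqref{A2}, $\|\nabla\varphi_r*\phi\|_\infty\le C/r$. Summing \eqref{A2} over dyadic scales also gives $\|(\varphi_r-\varphi_1)*\phi\|_\infty\le C\log(2/r)$ for $r\le1$. Hence
\[
|\varphi_r*v(0)|\le C_1\min(r^{-1},r^{-1/2}),\qquad r>0 .
\]
For $r=\min\{2C_1/a,(2C_1/a)^2\}$ the right-hand side equals $a/2$. So $a\le C(rD)^{1/2}$, which proves the claim.

\textbf{Step 2.} Split $k=\chi(\cdot/r)k+k^r$. The first part is odd, so its contribution to $\cR^nv(0)$ is at most
\[
C\int_{|y|\le2r}\frac{|v(y)-v(0)|}{|y|^2}\,\dd y\le C(rD)^{1/2}.
\]
The function $\nabla k^r$ has integral zero and is bounded by $C(r+|y|)^{-3}$. By \eqref{A2},
\[
|k^r*v(0)|\le\|\nabla k^r*\phi\|_\infty\le C/r .
\]
Taking $r=1+1/a$ and using Step 1, we get
\[
a^2|\cR^nv(0)|\le C(a^4+a^3)^{1/2}D^{1/2}+Ca^3\le CD.\qedhere
\]
\end{proof}

\begin{prop}\label{diss}
There is an absolute constant $c_0>0$ with the following property. Let $q\ge4$, let $w$ be admissible, and let $\phi\in H^\infty$ satisfy $\|\phi\|_{\BMO}\le c_0q$. Put $b=\cR^n\phi$, where $n\le\infty$, and $v(x,h)=\delta_h\phi(x)$. If $\rho\equiv1$, or if $0\le\rho\in H^\infty$, then
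\begin{equation}\label{dissin}
q\iint|v|^{q-2}v\;\delta_h(b\cdot\nabla\phi+\Lambda\phi)\,\rho(x)w(h)\,\dd x\,\dd h
\ \ge\ \iint|v|^q\,(\Lambda\rho-b\cdot\nabla\rho)\,w\,\dd x\,\dd h .
\end{equation}
\end{prop}

\begin{proof}
Convexity of $t\mapsto t^{q/2}$ at $t=\alpha^2$ gives, for real $\alpha,\beta$,
\[
|\beta|^q-|\alpha|^q-q|\alpha|^{q-2}\alpha(\beta-\alpha)\ge\tfrac q2|\alpha|^{q-2}(\beta-\alpha)^2 .
\]
With \eqref{Lam} this yields a quantitative form of the C\'ordoba--C\'ordoba inequality \cite{CC}:
\[
q|v|^{q-2}v\,\Lambda_xv\ge\Lambda_x|v|^q+\frac q{4\pi}|v|^{q-2}D[v].
\]
Moreover $\delta_h(b\cdot\nabla\phi)=b\cdot\nabla_xv+\delta_hb\cdot\nabla_hv$. Therefore
\begin{equation}\label{pw}
q|v|^{q-2}v\,\delta_h(b\cdot\nabla\phi+\Lambda\phi)\ge(b\cdot\nabla_x+\Lambda_x)|v|^q+\delta_hb\cdot\nabla_h|v|^q+\frac q{4\pi}|v|^{q-2}D[v].
\end{equation}
For fixed $h$, each term has $L^1_x$ norm $O(\min(1,|h|^q))$, so it is integrable against $\rho w$.

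The first term on the right gives the right-hand side of \eqref{dissin}. In the second we integrate by parts in $h$. We have $\dv_h\delta_hb=0$, and there are no boundary terms because $q>2$ and $w=O(|h|^{-4})$. Since $\delta_hb=\cR^nv$, Lemma \ref{point} gives for each $x$
\[
\Big|\int\delta_hb\cdot\nabla_h|v|^q\,w\,\dd h\Big|\le5\int|v|^q\,\frac{|\delta_hb|}{|h|}\,w\,\dd h\le C\|\phi\|_{\BMO}\int|v|^{q-2}D[v]\,w\,\dd h .
\]
The last term of \eqref{pw} absorbs this if $4\pi Cc_0\le1$.
\end{proof}

\begin{thm}\label{mono}
Let $f\in L^1(0,T;H^m)$ and $\theta\in C([0,T];H^m)$ for all $m$, and let $\partial_t\theta+\cR\theta\cdot\nabla\theta+\Lambda\theta=f$. If $q\ge4$ and $[\theta_0]_q+\int_0^T[f]_q\,\dd t<c_0q/2$, then
\[
[\theta(t)]_q\le[\theta(s)]_q+\int_s^t[f]_q\,\dd t',\qquad0\le s\le t\le T .
\]
\end{thm}

\begin{proof}
While $\|\theta\|_{\BMO}\le c_0q$, Proposition \ref{diss} with $\rho\equiv1$ and H\"older's inequality give
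\[
\frac{\dd}{\dd t}[\theta]_q^q\le q[\theta]_q^{q-1}[f]_q .
\]
By \eqref{bmo} and the hypothesis, the strict inequality $\|\theta\|_{\BMO}<c_0q$ holds during this time. By continuity it holds on all of $[0,T]$.
\end{proof}

The next lemma, an embedding of Trudinger type, shows that the hypothesis can always be met.

\begin{lem}\label{emb}
Let $2\le p<\infty$ and $\phi\in B^{2/p}_{p,2}$. Then $[\phi]_q\le C\sqrt q\,\|\phi\|_B$ for $q\ge\max(p,4)$, and $[\phi]_q/\sqrt q\to0$ as $q\to\infty$.
\end{lem}

\begin{proof}
Put $z_j=2^{2j/p}\|\Delta_j\phi\|_p$ for $j\ge0$, and $a_i=\min(1,2^i)2^{-2i/q}$ for $i\in\mathbb Z$. If $2^{-k-1}<|h|\le2^{-k}$, Bernstein's inequalities give
\[
|h|^{-2/q}\|\delta_h\phi\|_q\le C\sum_ja_{j-k}z_j .
\]
So $[\phi]_q$ is at most $C$ times the $\ell^q(\mathbb Z)$ norm, in $k$, of this sum. We have $\|a\|_{\ell^m}\le(Cq)^{1/m}$ for $m\ge1$. Apply Young's inequality with $m=q$ to the terms $j<J$, and with $1/m=1/2+1/q$ to the others. This gives
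\[
[\phi]_q\le C\sum_{j<J}z_j+C\sqrt q\,\Big(\sum_{j\ge J}z_j^2\Big)^{1/2},\qquad J\ge0 .
\]
Both assertions follow.
\end{proof}

\begin{cor}
Let $\theta$ be a smooth solution as in Theorem \ref{mono}, with data of any size, and put $K=\|\theta_0\|_{H^1}+\|f\|_{L^1(0,T;H^1)}$. Then $\sup_{t\le T}\|\theta(t)\|_{\BMO}\le C(K+K^2)$.
\end{cor}

\begin{proof}
Take $q=4+C'K^2$ with $C'$ large, and combine Theorem \ref{mono}, Lemma \ref{emb} and \eqref{bmo}.
\end{proof}

\section{Maximal inequalities for the quasi-geostrophic equation driven by L\'evy-type processes}\label{s3}

Fix $T>0$ and a filtered probability space satisfying the usual hypotheses. With respect to this filtration, $W$ is a cylindrical Wiener process on a separable Hilbert space $H$, and $N$ is a Poisson random measure on $(0,\infty)\times Z$ with $\sigma$-finite intensity $\dd t\otimes\nu$. The finite random measure $\mu$ on $(0,T]$ has an adapted distribution function. In \eqref{noise} the process $f$ is optional, $g$ and $\xi$ are predictable, and $\theta_0$ is $\mathcal F_0$-measurable.

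For a seminorm $\|\cdot\|$ and an operator $g$ on $H$, let $\|g\|_\gamma^2$ be the mean of $\|\sum_i\gamma_ige_i\|^2$. Here $(e_i)$ is an orthonormal basis of $H$ and the $\gamma_i$ are independent standard Gaussian variables. We measure the data by
\begin{equation}\label{N}
\cN(\|\cdot\|)=\E\Big[\|\theta_0\|^2+\Big(\int_{(0,T]}\|f\|\,\dd\mu\Big)^2+\int_0^T\|g\|_\gamma^2\,\dd t+\int_0^T\!\!\int_Z\|\xi\|^2\,\dd\nu\,\dd t\Big].
\end{equation}

All estimates are proved, uniformly in $n$, for the regularized equation
\begin{equation}\label{reg}
\dd\theta_n+[\cR^n\theta_n\cdot\nabla\theta_n+\Lambda\theta_n]\,\dd t=\dd S_nL,\qquad\theta_n(0)=S_n\theta_0 .
\end{equation}
If $\theta_0\in L^2$ and $L$ is c\`adl\`ag in $L^2$, this equation is solved path by path. Indeed, $\theta_n-S_nL$ satisfies a drift-diffusion equation whose drift is divergence free and is bounded in $W^{m,\infty}$ by $C_{n,m}\|\theta_n\|_2$. Its $L^2$ estimate is linear, and the $H^m$ estimates follow from it. So Friedrichs' method gives a unique global solution, which is adapted and c\`adl\`ag in every $H^m$.

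Lemma \ref{ito}, with $m=2$, $J$ the identity, $F^+=\|\Lambda^{1/2}\theta_n\|_2^2$ and $F^-=0$, gives the energy estimate
\begin{equation}\label{energy}
\E\Big[\sup_{t\le T}\|\theta_n\|_2^2+\int_0^T\|\Lambda^{1/2}\theta_n\|_2^2\,\dd t\Big]\le C\,\cN(\|\cdot\|_2).
\end{equation}
With the convention $\inf\emptyset=\infty$, we put
\[
\tau_{n,q}=\inf\{t\le T:\|\theta_n(t)\|_{\BMO}>c_0q\}.
\]
By right-continuity, $\|\theta_n(\tau_{n,q})\|_{\BMO}\ge c_0q$ whenever $\tau_{n,q}\le T$.

\subsection{Maximal estimates w.r.t.\ L\'evy-type processes in critical Besov spaces}

Fix $2\le p<\infty$ and let $E=L^2\cap B^{2/p}_{p,2}$, with $\|\phi\|_E^2=\|\phi\|_2^2+\|\phi\|_B^2$. This space has martingale type $2$, and it is $H^1$ when $p=2$. In this subsection $\theta_0$, $f$ and $\xi$ are $E$-valued, $g$ is $\gamma(H,E)$-valued, and $\cN(\|\cdot\|_E)<\infty$.

\begin{thm}\label{max}
For every $q\ge\max(p,4)$ and every admissible weight $w$,
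\[
\E\sup_{t\le T\wedge\tau_{n,q}}[\theta_n(t)]_{q,w}^2\le Cq\,\cN([\cdot]_{q,w}).
\]
\end{thm}

\begin{proof}
The operator $J\phi(x,h)=\delta_h\phi(x)$ is bounded from $H^2$ to $L^q(w\,\dd x\,\dd h)$. Before $\tau_{n,q}$, Proposition \ref{diss} with $\rho\equiv1$ shows that the hypothesis of Lemma \ref{ito} holds with $m=q$ and $F^\pm=0$. Finally $[S_n\phi]_{q,w}\le C[\phi]_{q,w}$, because the seminorm is invariant under translations.
\end{proof}

\begin{cor}\label{tight}
For $q\ge\max(p,4)$ and all $n$,
\begin{equation}\label{tail}
\PP\Big(\sup_{t\le T}\|\theta_n(t)\|_{\BMO}>c_0q\Big)\le\frac Cq\,\cN([\cdot]_q),
\end{equation}
and the right-hand side tends to $0$ as $q\to\infty$. Moreover, for every $\e>0$,
\begin{equation}\label{small}
\lim_{r\to0}\,\sup_n\,\PP\Big(\sup_{t\le T}\osc(\theta_n(t),r)>\e\Big)=0 .
\end{equation}
\end{cor}

\begin{proof}
If $\tau_{n,q}\le T$, then $[\theta_n(\tau_{n,q})]_q\ge c_0q/2$ by \eqref{bmo}. So \eqref{tail} follows from Theorem \ref{max} and Chebyshev's inequality. By Lemma \ref{emb}, the seminorms $q^{-1/2}[\cdot]_q$ are bounded by $C\|\cdot\|_E$ and tend to zero pointwise on $E$. Dominated convergence in \eqref{N} gives $\cN([\cdot]_q)=o(q)$.

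Next, \eqref{bmo} and Theorem \ref{max} bound the probability in \eqref{small} by
\[
\frac Cq\,\cN([\cdot]_q)+\frac{Cq}{\e^2}\,\cN([\cdot]_{q,w_r^\sharp}).
\]
For fixed $q$ the second term tends to $0$ as $r\to0$, since $w_r^\sharp\le|h|^{-4}$ and $w_r^\sharp\to0$ pointwise. Now let $q\to\infty$.
\end{proof}

The smallness in \eqref{small} is enough to propagate the full norm.

\begin{thm}\label{besov}
The following random variables are bounded in probability, uniformly in $n$:
\[
\cB_n=\sup_{t\le T}\|\theta_n\|_2^2+\int_0^T\|\Lambda^{1/2}\theta_n\|_2^2\,\dd t+\sum_{j\ge0}2^{4j/p}\sup_{t\le T}\|\Delta_j\theta_n\|_p^2 .
\]
\end{thm}

\begin{proof}
The first two terms, and the term $j=0$, are controlled by \eqref{energy}. Write $\kappa=2/p$, $b=\cR^n\theta_n$, $\alpha_j=\|\Delta_j\theta_n\|_p$ and $\beta_j=\|\Delta_j\theta_n\|_\infty$.

\textbf{Step 1.} Let $j\ge1$ and let $\psi_j$ be the kernel of $\Delta_j$. Since $\dv b=0$, an integration by parts as in \cite{CET} gives
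\[
R_j:=b\cdot\nabla\Delta_j\theta_n-\Delta_j(b\cdot\nabla\theta_n)=-\int\nabla\psi_j(h)\cdot\delta_{-h}b\;\delta_{-h}\theta_n\,\dd h .
\]
We have $\|\delta_hb\|_{2p}\le C_p\|\delta_h\theta_n\|_{2p}$ and
\[
\|\delta_h\theta_n\|_{2p}\le C(1+2^j|h|)\sum_l\min(1,2^{l-j})(\alpha_l\beta_l)^{1/2}.
\]
By the Cauchy--Schwarz inequality,
\[
\|R_j\|_p\le C_p2^j\sum_l2^{|l-j|/4}\min(1,4^{l-j})\,\alpha_l\beta_l .
\]
Since $\frac12<\kappa+\frac12\le\frac32$, it follows that
\begin{equation}\label{comm}
2^{j(\kappa-1/2)}\|R_j\|_p\le C_p\sum_l2^{-|l-j|/4}\,\beta_l\,2^{l(\kappa+1/2)}\alpha_l .
\end{equation}

\textbf{Step 2.} For $j\ge1$ and $\phi=\Delta_j\theta_n$, the generalized Bernstein inequality \cite{CMZ} states that
\[
\int|\phi|^{p-2}\phi\,\Lambda\phi\ge c_p2^j\|\phi\|_p^p .
\]
So Lemma \ref{ito} applies with $m=p$, $J=\Delta_j$, $F^+=\frac12c_p2^j\alpha_j^2$ and $F^-=C_p2^{-j}\|R_j\|_p^2$. Multiply its conclusion by $4^{j\kappa}$, sum over $j\ge1$, and use \eqref{comm} and Minkowski's inequality. For every stopping time $\sigma\le T$ we obtain
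\begin{equation}\label{sum}
\E\sum_{j\ge1}4^{j\kappa}\Big[\sup_{t\le\sigma}\alpha_j^2+\int_0^\sigma2^j\alpha_j^2\,\dd t\Big]
\le C_p\,\E\sum_{l\ge0}4^{l\kappa}\int_0^\sigma\beta_l^2\,2^l\alpha_l^2\,\dd t+C_p\,\cN(\|\cdot\|_E).
\end{equation}
Choose $\e_0>0$ with $C_p\e_0^2\le\frac12$. Given $k\ge1$ and $R,R'>0$, let
\[
\sigma=T\wedge\inf\Big\{t:\ \|\theta_n\|_2>R\ \text{ or }\ \sup_{l\ge k}\beta_l>\e_0\ \text{ or }\ \|\theta_n\|_{H^2}>R'\Big\}.
\]
The last condition makes the time integrals in \eqref{sum} bounded, so the terms with $l\ge k$ can be absorbed on the left. The terms with $l<k$ are at most $C_{p,k,R,T}$. The resulting bound depends on neither $n$ nor $R'$, and we let $R'\to\infty$. By \eqref{energy}, \eqref{small} and \eqref{A3}, we can choose $R$ and $k$ so that $\PP(\sigma<T)$ is as small as we wish, for all $n$ at once.
\end{proof}

\subsection{Maximal $\BMO$ estimates w.r.t.\ processes of finite variation}

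Let $\cV=L^2\cap\VMO$ be the space of all $\phi\in L^2\cap\BMO$ with $\osc(\phi,r)\to0$ as $r\to0$. Its norm is $\|\phi\|_2+\|\phi\|_{\BMO}$. By \eqref{A3}, $S_k\phi\to\phi$ in $\cV$ for each $\phi\in\cV$.

The seminorms $[\cdot]_q$ may all be infinite on an element of $\cV$, so we now localize them in space. The localizing weight depends on the future of the solution. This is harmless when there is no martingale part, and in this subsection the data are deterministic.

\begin{thm}\label{vmo}
Let $\theta_0\in\cV$ and $L_t=\int_{(0,t]}f\,\dd\mu$, where $\mu$ is a finite measure and $f\in L^1(\mu;\cV)$. Then
\[
\sup_n\,\sup_{t\le T}\|\theta_n(t)\|_{\BMO}<\infty,\qquad\lim_{r\to0}\,\sup_n\,\sup_{t\le T}\osc(\theta_n(t),r)=0 .
\]
\end{thm}

\begin{proof}
\textbf{Step 1.} Fix $q\ge4$, a time $t\le T\wedge\tau_{n,q}$ and a ball $Q=B(x_0,r)$. Put $b=\cR^n\theta_n$. Let $\rho$ solve the backward equation
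\begin{equation}\label{dual}
\partial_s\rho+b\cdot\nabla\rho-\Lambda\rho=0\quad(0\le s\le t),\qquad\rho(t)=\varphi_r(\cdot-x_0).
\end{equation}
Each $\rho(s)$ is a probability density in $H^\infty$. Define
\[
[\phi]_{(s)}^q=\iint|\delta_h\phi(x)|^q\,\rho(s,x)\,w_r(h)\,\dd x\,\dd h .
\]
Apply the chain rule for functions of finite variation to $(\e+[\theta_n(s)]_{(s)}^q)^{1/q}$. By Proposition \ref{diss} and \eqref{dual}, the terms coming from $\partial_s\rho$ and from $b\cdot\nabla\theta_n+\Lambda\theta_n$ have a nonpositive sum. The function $\phi\mapsto(\e+[\phi]_{(s)}^q)^{1/q}$ is $1$-Lipschitz for $[\cdot]_{(s)}$, and this controls both the continuous part and the jumps of $S_nL$. Letting $\e\to0$, we find
\begin{equation}\label{loc}
[\theta_n(t)]_{(t)}\le[S_n\theta_0]_{(0)}+\int_{(0,t]}[S_nf_s]_{(s)}\,\mu(\dd s).
\end{equation}
We have $\rho(t)\ge cr^{-2}$ on $Q$ and $w_r(h)\ge cr^{-2}$ for $|h|\le2r$. So the mean oscillation of $\theta_n(t)$ over $Q$ is at most $C[\theta_n(t)]_{(t)}$.

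\textbf{Step 2.} For $s<t$ we have $\|b(s)\|_{\BMO}\le Cq$. Since $(Cq)^{1/q}\le C$, Lemma \ref{spread} gives
\[
[\phi]_{(s)}\le Cq\|\phi\|_{\BMO}.
\]
Since $\int\min(1,|h|)\,w_r\,\dd h\le C\min(1,r)$, we also have $[\phi]_{(s)}\le C\min(1,r)^{1/q}\|\phi\|_{W^{1,\infty}}$. Therefore $[S_n\phi]_{(s)}\le CK_{q,r}(\phi)$, where
\[
K_{q,r}(\phi)=\inf_{k\ge0}\Big\{\min(1,r)^{1/q}\|S_k\phi\|_{W^{1,\infty}}+q\|\phi-S_k\phi\|_{\BMO}\Big\}.
\]
This is nondecreasing in $r$. Hence \eqref{loc} yields, for $0<r\le\infty$ and $t\le T\wedge\tau_{n,q}$,
\begin{equation}\label{Gam}
\osc(\theta_n(t),r)\le C\,\Gamma(q,r),\qquad\Gamma(q,r)=K_{q,r}(\theta_0)+\int_{(0,T]}K_{q,r}(f)\,\dd\mu .
\end{equation}

\textbf{Step 3.} For $\phi\in\cV$ we have $K_{q,r}(\phi)\le Cq\|\phi\|_{\cV}$. Moreover $K_{q,\infty}(\phi)/q\to0$ as $q\to\infty$, and $K_{q,r}(\phi)\to0$ as $r\to0$. By dominated convergence, $\Gamma$ has the same two limits. Fix $q$ with $C\,\Gamma(q,\infty)<c_0q$. If $\tau_{n,q}\le T$, then \eqref{Gam} with $r=\infty$ at the time $\tau_{n,q}$ is a contradiction. So \eqref{Gam} holds on $[0,T]$ for every $n$, and both assertions follow.
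\end{proof}

\section{Application to critical stochastic 2D quasi-geostrophic equations}\label{s4}

\begin{defn}
Let $\theta_0\in L^2$ and let $L:[0,T]\to L^2$ be a c\`adl\`ag path with $L_0=0$. A \emph{Leray solution} of \eqref{sqg} is a bounded function $\theta:[0,T]\to L^2$ which belongs to $L^2(0,T;H^{1/2})$ and satisfies, for every $t$,
\[
\theta(t)+\int_0^t[\dv(\theta\,\cR\theta)+\Lambda\theta]\,\dd s=\theta_0+L_t\quad\text{in }H^{-1}.
\]
\end{defn}

The integral makes sense because $H^{1/2}\subset L^4$. We ask for neither an energy inequality nor, when the data are random, adaptedness. The equation shows that each $S_k\theta$ is c\`adl\`ag in every $H^m$.

The following criterion is essentially Marchand's \cite{Mar}. We prove it in the form we need.

\begin{prop}\label{uniq}
Let $\theta$ be a Leray solution such that $\sup_{t\le T}\|\theta-S_k\theta\|_{\BMO}\to0$ as $k\to\infty$. Then there is no other Leray solution with the same data.
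\end{prop}

\begin{proof}
Let $\theta'$ be a Leray solution with the same data, and put $\eta=\theta'-\theta$ and $u=\cR\theta$. Then $\eta(0)=0$ and
\[
\partial_t\eta+\Lambda\eta+\dv G=0,\qquad G=\theta'\cR\eta+\eta u\in L^1(0,T;L^2).
\]
Test with $\Lambda^{-1}\eta$ restricted to the frequencies of modulus between $\e$ and $1/\e$, and let $\e\to0$. This shows that $\eta$ is bounded in $\dot H^{-1/2}$. Since $\cR\eta\cdot\nabla\Lambda^{-1}\eta=0$ pointwise, it also gives
\begin{equation}\label{ham}
\tfrac12\|\Lambda^{-1/2}\eta(t)\|_2^2+\int_0^t\|\eta\|_2^2\,\dd s=\int_0^tI(u)\,\dd s,\qquad I(u)=\int\eta\,u\cdot\nabla\Lambda^{-1}\eta\,\dd x .
\end{equation}

The Riesz transforms $\partial_i\Lambda^{-1}$ are antisymmetric, so $I(u)=\frac12\sum_i\int\eta\,[u_i,\partial_i\Lambda^{-1}]\eta$. By the Coifman--Rochberg--Weiss theorem \cite{CRW}, the commutator has norm at most $C\|u\|_{\BMO}$ on $L^2$. We can therefore fix $k$ with $|I(u-S_ku)|\le\|\eta\|_2^2$ at almost all times.

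For the smooth divergence-free field $\bar u=S_ku$ and a Schwartz function $\zeta$, formula \eqref{Lam} and an integration by parts give
\[
\int\Lambda\zeta\;\bar u\cdot\nabla\zeta=\frac3{8\pi}\iint|\zeta(x)-\zeta(y)|^2\,\frac{(\bar u(x)-\bar u(y))\cdot(x-y)}{|x-y|^5}\,\dd x\,\dd y .
\]
By density, $|I(\bar u)|\le\frac32\|\nabla\bar u\|_\infty\|\Lambda^{-1/2}\eta\|_2^2$. Since $\|\nabla\bar u\|_\infty\le C_k\|\theta\|_2$, Gronwall's lemma in \eqref{ham} gives $\eta=0$.
\end{proof}

Fix a sequence $(\phi_i)\subset C_c^\infty$ which is dense in $L^2$, and put
\[
d(\theta,\theta')=\sum_i2^{-i}\min\Big(1,\sup_{t\le T}|\langle\theta(t)-\theta'(t),\phi_i\rangle|\Big).
\]

\begin{lem}\label{comp}
Fix $\theta_0$ and the path $L$. Any subsequence of $(\theta_n)$ that is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^{1/2})$ has a further subsequence converging to a Leray solution. The convergence is weak in $L^2$, uniformly in time, and in particular it holds for $d$.
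\end{lem}

\begin{proof}
The derivatives $\partial_t(\theta_n-S_nL)$ are bounded in $L^\infty(0,T;H^{-3})$, and $S_nL\to L$ uniformly in $L^2$. The Arzel\`a--Ascoli theorem gives a subsequence converging in the stated sense to some $\theta$. By the bound in $L^2(0,T;H^{1/2})$, the convergence is strong in $L^2(0,T;L^2_{\rm loc})$. Since $\cR^n\theta_n\to\cR\theta$ weakly in $L^2((0,T)\times\R^2)$, we can pass to the limit in \eqref{reg}.
\end{proof}

\begin{thm}\label{main1}
Let $2\le p<\infty$ and $E=L^2\cap B^{2/p}_{p,2}$. Let $\theta_0$ be $E$-valued, and let $L$ be given by \eqref{noise} with
\begin{equation}\label{int}
\int_{(0,T]}\|f\|_E\,\dd\mu+\int_0^T\|g\|_{\gamma(H,E)}^2\,\dd t+\int_0^T\!\!\int_Z\|\xi\|_E^2\,\dd\nu\,\dd t<\infty\quad\text{a.s.}
\end{equation}
Then there is an adapted process $\theta$ such that, for almost every $\omega$:
\begin{enumerate}
\item $\theta(\cdot,\omega)$ is the only Leray solution of \eqref{sqg} on $[0,T]$ with data $\theta_0(\omega)$ and $L(\cdot,\omega)$;
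\item $\theta(\cdot,\omega)$ is c\`adl\`ag in $B^{2/p}_{p,2}$.
\end{enumerate}
If $\cN(\|\cdot\|_E)<\infty$, then \eqref{i2} holds for all $q\ge\max(p,4)$.
\end{thm}

\begin{proof}
\textbf{Step 1.} Assume first that $\cN(\|\cdot\|_E)<\infty$. By Theorem \ref{besov} and Fatou's lemma, $\liminf_n\cB_n<\infty$ almost surely. For such $\omega$, Lemma \ref{comp} gives a Leray solution $\theta$, and weak lower semicontinuity gives
\[
\sum_j2^{4j/p}\sup_{t\le T}\|\Delta_j\theta(t)\|_p^2<\infty .
\]
Hence $S_k\theta\to\theta$ in $B^{2/p}_{p,2}$, uniformly in time, which proves (2). By Lemma \ref{emb} and \eqref{bmo}, this convergence holds in $\BMO$ as well. So Proposition \ref{uniq} proves (1).

\textbf{Step 2.} By Lemma \ref{comp} and uniqueness, almost surely $d(\theta_n,\theta)\to0$ along every subsequence on which $\cB_n$ is bounded. Since $(\cB_n)$ is bounded in probability, $(\theta_n)$ is Cauchy in probability for $d$. A deterministic subsequence therefore converges almost surely. Its limit is $\theta$, because $\liminf\cB_n$ is almost surely finite along this subsequence too. Thus $\theta$ is adapted.

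The $\BMO$ norm is weakly lower semicontinuous. So if $\sup_t\|\theta\|_{\BMO}>c_0q$ and $R>0$, then for all large $n$ either $\cB_n>R$ or $\sup_t\|\theta_n\|_{\BMO}>c_0q$. Now \eqref{i2} follows from Fatou's lemma and \eqref{tail} on letting $R\to\infty$.

\textbf{Step 3.} In general, let $\sigma_R$ be the first time at which $\|\theta_0\|_E$ plus the three integrals of \eqref{int}, taken up to that time, exceeds $R$. Multiply $\theta_0$ by $1_{\{\sigma_R>0\}}$, $f$ by $1_{[0,\sigma_R)}$, and $g$ and $\xi$ by $1_{(0,\sigma_R]}$. Steps 1 and 2 apply to the new data. These agree with the old data on the events $\{\sigma_R>T\}$, which increase to a set of full measure. By (1), the solutions are consistent on these events, and their limit as $R\to\infty$ is the required process.
\end{proof}

By the L\'evy--It\^o decomposition, every $H^1$-valued L\'evy process satisfies \eqref{int} with $p=2$. Its drift and its large jumps go into the first term of \eqref{noise}, so no moments are needed.

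\begin{thm}\label{main2}
Let $\theta_0\in L^2\cap\VMO$ and $L_t=\int_{(0,t]}f\,\dd\mu$, where $\mu$ is a finite measure and $f\in L^1(\mu;L^2\cap\VMO)$. Then \eqref{sqg} has exactly one Leray solution on $[0,T]$, and it is c\`adl\`ag in $\VMO$. If the data are random, with $\theta_0$ and $L$ adapted, then the solution is adapted.
\end{thm}

\begin{proof}
By \eqref{energy}, Lemma \ref{comp} and Theorem \ref{vmo}, there is a Leray solution $\theta$ with $\sup_t\osc(\theta(t),r)\to0$ as $r\to0$. By \eqref{A3}, $S_k\theta\to\theta$ in $\BMO$, uniformly in time. Hence $\theta$ is c\`adl\`ag in $\VMO$, and it is unique by Proposition \ref{uniq}. By uniqueness the whole sequence $\theta_n$ converges to $\theta$, and this gives adaptedness.
\end{proof}

\begin{rem}\label{sharp}
Up to the sign of $\theta$, equation \eqref{sqg} is the case $\alpha=\beta=1$ of \cite[Theorems 1.1 and 1.5]{MS}. Those theorems provide a deterministic force $f$ with
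\[
\Lambda^\sigma f\in L^1(0,T;L^p)\qquad\text{for all }2\le p<\infty\text{ and }0\le\sigma<2/p,
\]
such that \eqref{sqg} with $\theta_0=0$ and $L_t=\int_0^tf\,\dd s$ has two Leray solutions. Therefore Theorem \ref{main1} is false if $B^{2/p}_{p,2}$ is replaced by $B^\sigma_{p,2}$ for any $\sigma<2/p$. Likewise Theorem \ref{main2} is false if $\VMO$ is replaced by $L^p$ for any finite $p$. In the Sobolev scale, uniqueness for all admissible noises holds in $H^1$ and fails in every $H^\sigma$ with $0\le\sigma<1$.
\end{rem}

\begin{rem}
As in \cite{ZBL}, the noise is additive with general predictable integrands. We do not treat coefficients depending on $\theta$, nor martingale parts with values only in $\VMO$. Dissipation of order less than one is outside the scope of the method.
\end{rem}

\appendix

\section{Mean oscillation and the dual equation}\label{aA}

We recall some standard facts; see \cite[Chapter IV]{St} and \cite{Sar}. The operators $S_n$ and $\cR^n$ are uniformly bounded on $\BMO$. If $Q=B(x,r)$, $Q'=B(x',r')$ with $r'\ge r$, and $m\ge1$, then
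\begin{equation}\label{A1}
\big(|\phi-\phi_Q|^m\big)_Q^{1/m}\le Cm\|\phi\|_{\BMO},\qquad
|\phi_Q-\phi_{Q'}|\le C\|\phi\|_{\BMO}\log\Big(2+\frac{|x-x'|+r'}r\Big).
\end{equation}
The first of these is the John--Nirenberg inequality. Summing over dyadic annuli gives
\begin{equation}\label{A2}
\|\psi*\phi\|_\infty\le Cr^{-1}\|\phi\|_{\BMO}\qquad\text{if }\int\psi=0\text{ and }|\psi(y)|\le(r+|y|)^{-3}.
\end{equation}
We also use Sarason's estimate
\begin{equation}\label{A3}
\|\phi-S_k\phi\|_{\BMO}+\|\Delta_{k+1}\phi\|_\infty\le C\osc(\phi,2^{-k}).
\end{equation}

The moving centre in the next proof is taken from \cite{KN}. The important feature of the estimate is that the size of the drift is not raised to the power $q$.

\begin{lem}\label{spread}
Let $b$ be divergence free and bounded in time in every $H^m$, with $\|b(s)\|_{\BMO}\le M$ for $s<t$, where $M\ge1$. Let $\rho$ solve \eqref{dual}. Then for $0\le s\le t$, $q\ge4$ and $\phi\in\BMO$,
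\[
\iint|\delta_h\phi(x)|^q\,\rho(s,x)\,w_r(h)\,\dd x\,\dd h\le M\big(Cq\|\phi\|_{\BMO}\big)^q .
\]
\end{lem}

\begin{proof}
\textbf{Step 1.} Reverse time by setting $\sigma=t-s'$ for $s\le s'\le t$, and regard $\rho$ and $b$ as functions of $\sigma$. Then
\[
\partial_\sigma\rho-b\cdot\nabla\rho+\Lambda\rho=0 .
\]
This equation preserves positivity and mass, and it does not increase $L^p$ norms \cite{CC}. The energy identity and the Nash inequality $\|\psi\|_2^3\le C\|\psi\|_1\|\Lambda^{1/2}\psi\|_2^2$ show that its solution operator over a time $\sigma$ maps $L^1$ to $L^2$ with norm at most $C/\sigma$. The same is true of its adjoint, which comes from an equation of the same form. Hence
\begin{equation}\label{A4}
\|\rho(\sigma)\|_\infty\le C(r+\sigma)^{-2},\qquad\|\rho(\sigma)\|_{8/7}\le C\sigma^{-1/4}.
\end{equation}

\textbf{Step 2.} Put $\sigma_1=t-s$ and $R=r+\sigma_1$. Let $y(0)=x_0$ and $\dot y=-\bar b$, where $\bar b(\sigma)$ is the mean of $b(\sigma)$ over $B(y(\sigma),R)$. Put
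\[
\zeta(\sigma,x)=\big(1+|x-y(\sigma)|^2/R^2\big)^{1/4}.
\]
Then $|\nabla\zeta|\le C(R\zeta)^{-1}$ and $|\nabla^2\zeta|\le CR^{-2}$, and therefore $|\Lambda\zeta|\le C/R$. By \eqref{A1} on dyadic annuli, $\|(b-\bar b)\cdot\nabla\zeta\|_8\le CMR^{-3/4}$. So \eqref{A4} gives
\[
\frac{\dd}{\dd\sigma}\int\zeta\rho=\int\big[(\bar b-b)\cdot\nabla\zeta-\Lambda\zeta\big]\rho\le CMR^{-3/4}\sigma^{-1/4}+\frac CR .
\]
To justify this for the unbounded function $\zeta$, use $\lambda\tanh(\zeta/\lambda)$, which satisfies the same bounds for $\lambda\ge1$, and let $\lambda\to\infty$. Initially $\int\zeta\rho\le2$, so at time $\sigma_1$ we have $\int\zeta\rho\le CM$.

\textbf{Step 3.} Assume $\|\phi\|_{\BMO}=1$ and put $F(x)=\int|\delta_h\phi(x)|^qw_r(h)\,\dd h$. On any ball $Q$ of radius at least $r$, Minkowski's inequality and \eqref{A1} give
\[
(F^8)_Q^{1/8}\le C^q\int\big(q+\log(2+|h|/r)\big)^qw_r(h)\,\dd h\le(Cq)^q .
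\]
In the last step we used $(\log x)^q\le q^qx$ for $x\ge1$.

Let $A_0=B(y(\sigma_1),R)$, and for $k\ge1$ let $A_k=B(y(\sigma_1),2^kR)\setminus B(y(\sigma_1),2^{k-1}R)$. By Step 2, $\int_{A_k}\rho(\sigma_1)\le CM2^{-k/2}$. H\"older's inequality and \eqref{A4} now give
\[
\int_{A_k}\rho(\sigma_1)F\le(CR^{-2})^{1/8}\,(CM2^{-k/2})^{7/8}\,(\pi4^kR^2)^{1/8}\,(Cq)^q\le CM2^{-3k/16}(Cq)^q .
\]
Summing over $k$ completes the proof.
\end{proof}

\section{It\^o's formula}\label{aB}

The following lemma is proved by the method of \cite[Theorems 2.3 and 3.1]{ZBL}. We need it for a nonlinear drift, and with the explicit dependence on the exponent.

\begin{lem}\label{ito}
Let $2\le m<\infty$, let $J:H^2\to L^m(\lambda)$ be a bounded linear operator, and put $\|\phi\|=\|J\phi\|_{L^m(\lambda)}$. Let
\[
X_t=S_n\theta_0-\int_0^tA_s\,\dd s+S_nL_t,
\]
where $A$ is progressively measurable and integrable in $H^2$. Let $\tau\le T$ be a stopping time. Suppose that $F^\pm\ge0$ are progressively measurable, that $F^+=0$ whenever $\|X\|=0$, and that before $\tau$
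\[
\int|JX|^{m-2}\,JX\,JA\,\dd\lambda\ge\|X\|^{m-2}(F^+-F^-).
\]
Then, with an absolute constant $C$,
\[
\E\Big[\sup_{t\le\tau}\|X_t\|^2+\int_0^\tau F^+\,\dd t\Big]\le C\,\E\int_0^\tau F^-\,\dd t+Cm\,\cN(\|S_n\cdot\|).
\]
\end{lem}

\begin{proof}
The function $\Phi(x)=(\e+\|x\|^m)^{2/m}$ is of class $C^2$ on $H^2$, and its derivatives are uniformly continuous on bounded sets. H\"older's inequality gives
\[
|\Phi'(x)y|\le2\Phi(x)^{1/2}\|y\|,\qquad\Phi''(x)(y,y)\le2(m-1)\|y\|^2 .
\]
Before $\tau$ we have $\Phi'(X)A\ge2\varpi_\e(F^+-F^-)$, where $\varpi_\e=(\e+\|X\|^m)^{2/m-1}\|X\|^{m-2}$. This factor lies in $[0,1]$, and it increases to $1$ on $\{\|X\|>0\}$ as $\e\downarrow0$. It\^o's formula in the Hilbert space $H^2$ \cite{Met} therefore gives, for $t\le\tau$,
\begin{align*}
\Phi(X_t)+2\int_0^t\varpi_\e F^+\,\dd s\le{}&\Phi(X_0)+2\int_0^tF^-\,\dd s+\int_{(0,t]}\Phi'(X_{s-})\,\dd S_nL_s\\
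&+(m-1)\Big[\int_0^t\|S_ng\|_\gamma^2\,\dd s+\sum_{s\le t}\|S_n(L_s-L_{s-})\|^2\Big].
\end{align*}
The last bracket has expectation at most $2\cN(\|S_n\cdot\|)$. We estimate the finite variation part of the integral against $S_nL$ directly, and its martingale part by the scalar Davis inequality. With Young's inequality this gives
\[
\E\sup_{t\le\tau}\Big|\int_{(0,t]}\Phi'(X_{s-})\,\dd S_nL_s\Big|\le\frac14\,\E\sup_{0<s\le\tau}\Phi(X_{s-})+C\,\cN(\|S_n\cdot\|).
\]
If we first stop when $\|X\|$ exceeds a given level, the first term on the right is finite and can be absorbed. It remains to let this level tend to infinity and $\e$ to zero.
\end{proof}

\end{document}
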